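\documentclass[a4paper,10pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\def\R{{\mathbb R}}
\def\S{{\mathcal S}}
\def\div{\operatorname{div}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{A short proof of local exact controllability for the compressible Navier-Stokes equations in dimensions $2$ and $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ervedoza, Glass and Guerrero on the local exact controllability of the compressible Navier-Stokes equations to a constant state, with controls on the whole boundary. Writing the velocity as a vector field plus a gradient reduces the system to two heat equations and one transport equation, which are solved by a single fixed point argument in Eulerian variables. The one Carleman estimate needed is proved in a few lines. The argument works around shear flows, so it requires neither a minimal time nor a non-zero target velocity.
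\end{abstract}

\section{Introduction}

Let $\Omega$ be a smooth bounded domain of $\R^d$, $d\in\{2,3\}$. The density $\rho_\S$ and the velocity $u_\S$ of a viscous isentropic fluid in $\Omega$ obey
\begin{equation}\label{NS}
\left\{\begin{array}{ll}
\partial_t\rho_\S+\div(\rho_\S u_\S)=0&\text{in }(0,T)\times\Omega,\\
\rho_\S(\partial_tu_\S+u_\S\cdot\nabla u_\S)-\mu\Delta u_\S-(\lambda+\mu)\nabla\div u_\S+\nabla p(\rho_\S)=0&\text{in }(0,T)\times\Omega.
\end{array}\right.
\end{equation}
We assume that $\mu>0$, that $\nu:=\lambda+2\mu>0$, and that $p$ is $C^3$ near the target density. This includes the polytropic laws. The controls are the traces of the velocity on $\partial\Omega$ and of the density on the inflow boundary. Hence no boundary condition is imposed in \eqref{NS}.

\begin{theorem}\label{Thm-Main}
Let $\overline\rho>0$, $\overline u\in\R^d$ and $T>0$. There is $\delta>0$ such that, whenever
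\begin{equation}\label{Small}
\norm{(\rho_0,u_0)}_{H^2(\Omega)\times H^2(\Omega)}\le\delta,
\end{equation}
system \eqref{NS} has a solution
\begin{equation}\label{Reg}
(\rho_\S,u_\S)\in C([0,T];H^2(\Omega))\times\big(L^2(0,T;H^3(\Omega))\cap C([0,T];H^2(\Omega))\big)
\end{equation}
with
\begin{equation}\label{Ends}
(\rho_\S,u_\S)(0)=(\overline\rho+\rho_0,\overline u+u_0),\qquad(\rho_\S,u_\S)(T)=(\overline\rho,\overline u)\qquad\text{in }\Omega.
\end{equation}
\end{theorem}

The main theorem of Ervedoza, Glass and Guerrero \cite{EGG} is the case in which $\overline u\neq0$ and $T|\overline u|$ exceeds the thickness of $\Omega$ in the direction of $\overline u$, that is $\sup\{l\ge0:\ \Omega\cap(\Omega+l\overline u/|\overline u|)\ne\emptyset\}$. It followed the one-dimensional result \cite{EGGP}. It was extended to non-isentropic fluids by Molina \cite{Molina}, and to magnetohydrodynamics by Tao \cite{Tao}, who keeps the same scheme of proof, a non-zero velocity and a minimal time. To our knowledge, the removal of these two restrictions is new. Our first purpose, however, is to simplify the proof.

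The argument of \cite{EGG} controls an auxiliary system by a first fixed point, based on the global Carleman estimate of \cite{BEG}. Three duality arguments in negative Sobolev spaces transfer this result to the linearized equations. The nonlinear problem is then treated by a change of variables of Lagrangian type and a second fixed point. The proof below has one fixed point, no negative Sobolev space and no Lagrangian variables, and it quotes no controllability result or Carleman estimate. It rests on two observations.
\begin{itemize}
\item As there is no boundary condition, the velocity perturbation can be sought as $v+\nabla w$, with no constraint on $\div v$. Then $v$ and $w$ can be required to solve heat equations, and $\nu\log\rho_\S+w$ a transport equation, with linear couplings of order at most one.
\item For the same reason, a Carleman estimate for compactly supported functions suffices, and its weight can be a quadratic function of $x_1$. This weight is constant along every flow orthogonal to $e_1$, including explicit shear flows that renew all the fluid in $\Omega$ in any given time.
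\end{itemize}

Several ideas come from earlier work. Controlling the heat equation by a weighted $L^2$ duality is the method of Fursikov and Imanuvilov \cite{FI}. Weights that follow the reference flow, and Eulerian fixed points in which the density is carried by the perturbed velocity, are used in \cite{EGGP,BEG}. The shape of our time weight is that of \cite{BEG}, and the gluing of a forward and a backward solution of the transport equation is taken from \cite{EGG}. The unknown $\nu\log\rho_\S+w$ is a relative of the effective viscous flux \cite{Lions}, of its dual version in \cite{EGG}, of Haspot's effective velocity \cite{Haspot}, and of the splitting used for viscoelasticity in \cite{CRZ}. Passing through a non-constant reference flow is Coron's return method \cite{Coron}, which was suggested in \cite{BEG} for non-homogeneous incompressible fluids. Shear flows play this role for incompressible fluids in \cite{GIP}. Ours is given by Tychonoff's series \cite[Section 7.1]{John}.

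\medskip
\noindent{\it Outline.} Section \ref{Sec-Strategy} introduces the reference flow, the new unknowns and the weights. Section \ref{Sec-Linear} treats the heat and transport equations separately. Section \ref{Sec-Proof} proves Theorem \ref{Thm-Main}, and Section \ref{Sec-Further} discusses the size of the controls.

\section{General strategy}\label{Sec-Strategy}

Dividing \eqref{NS} by $\overline\rho$ and renaming $\rho_\S,\mu,\lambda,p$, we may assume $\overline\rho=1$. After a rigid change of coordinates, we may also assume that $\overline u=|\overline u|e_2$ and that $\overline\Omega$ lies in an open ball $B\subset\{x_1>1\}$. We fix $\zeta\in C_c^\infty(B)$ with $\zeta=1$ on $\Omega$.

\subsection{The reference flow}

\begin{lemma}\label{Lem-U}
There is a vector field $U\in C_c^\infty([0,T]\times\R^d)$ such that:
\begin{enumerate}
\item[(i)] its first component $U_1$ vanishes identically;
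\item[(ii)] for $x\in\Omega$, one has $\div U=0$, $U\cdot\nabla U=0$, $\partial_tU=\mu\Delta U$ and $U(0)=U(T)=\overline u$;
\item[(iii)] the flow of $U$ from time $0$ to time $T$ maps $\overline\Omega$ onto a set disjoint from $\overline\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g(t)=A\exp(-t^{-2}-(T-t)^{-2})$ on $(0,T)$ and $g=0$ elsewhere, with $A$ so large that $\int g>\operatorname{diam}\Omega$. This is a standard Gevrey function: Cauchy's estimates give $|g^{(k)}|\le C^{k+1}(k!)^{3/2}$. Since $(2k)!\ge(k!)^2$, the series
\[
h(t,x_1)=|\overline u|+\sum_{k\ge0}\frac{g^{(k)}(t)\,x_1^{2k}}{\mu^k(2k)!}
\]
converges locally uniformly with all its derivatives. It satisfies $\partial_th=\mu\partial_1^2h$, and $h=|\overline u|$ at $t=0$ and $t=T$. So $he_2$ satisfies (i) and (ii). Its flow from $0$ to $T$ is the translation along $e_2$ by $\int_0^Th\,dt=|\overline u|T+\int g$, which gives (iii). We obtain $U$ by multiplying $he_2$ by a cut-off function of $x$ equal to $1$ near all the trajectories issued from $\overline\Omega$.
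\end{proof}

\subsection{Reduction to heat and transport equations}

Set $L=\mu\Delta+(\nu-\mu)\nabla\div$, $P(\sigma)=p'(e^\sigma)$, $c=P(0)$ and $a=c/\nu$. We look for a solution of the form
\[
\rho_\S=e^\sigma,\qquad u_\S=b:=U+u.
\]
By (ii), system \eqref{NS} then reads, in $(0,T)\times\Omega$,
\begin{equation}\label{NS2}
\left\{\begin{array}{l}
(\partial_t+b\cdot\nabla)\sigma+\div u=0,\\
(\partial_t+b\cdot\nabla)u=Lu-u\cdot\nabla U+(e^{-\sigma}-1)Lb-P(\sigma)\nabla\sigma.
\end{array}\right.
\end{equation}
Our unknowns are a vector field $v$ and two scalar functions $w$ and $q$. They determine $u$ and $\sigma$ through
\begin{equation}\label{Ansatz}
u=v+\nabla w,\qquad\sigma=(q-w)/\nu.
\end{equation}
We require them to solve, in $(0,T)\times\Omega$,
\begin{equation}\label{System}
\left\{\begin{array}{l}
(\partial_t-\mu\Delta)v=F_1+F_2,\\
(\partial_t-\nu\Delta)w=G_1+G_2,\\
(\partial_t+b\cdot\nabla+a)q=aw-\mu\div v.
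\end{array}\right.
\end{equation}
Here, with the notation $(Du^t\nabla w)_i=\sum_j\partial_iu_j\,\partial_jw$,
\begin{equation}\label{Sources}
\begin{aligned}
F_1&=DU^t\nabla w-U\cdot\nabla v-u\cdot\nabla U+(e^{-\sigma}-1)LU,&\quad G_1&=(\nu-\mu)\div v-U\cdot\nabla w-c\sigma,\\
F_2&=Du^t\nabla w-u\cdot\nabla v+(e^{-\sigma}-1)Lu+(c-P(\sigma))\nabla\sigma,&G_2&=-u\cdot\nabla w.
\end{aligned}
\end{equation}
The terms $F_1,G_1$ contain at most one derivative of $(v,w)$ and none of $\sigma$. The terms $F_2,G_2$ are quadratic.

\begin{lemma}\label{Lem-Algebra}
Equations \eqref{Ansatz}--\eqref{Sources} imply \eqref{NS2}.
\end{lemma}

\begin{proof}
The three equations of \eqref{System} can be written as
\begin{align*}
(\partial_t+b\cdot\nabla)v&=\mu\Delta v+Db^t\nabla w-u\cdot\nabla U+(e^{-\sigma}-1)Lb+(c-P(\sigma))\nabla\sigma,\\
(\partial_t+b\cdot\nabla)w&=\nu\div u-\mu\div v-c\sigma,\\
(\partial_t+b\cdot\nabla)(\nu\sigma+w)&=-\mu\div v-c\sigma.
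\end{align*}
Subtracting the second line from the third gives the equation of $\sigma$. The gradient of the second line is
\[
(\partial_t+b\cdot\nabla)\nabla w=Lu-\mu\Delta v-Db^t\nabla w-c\nabla\sigma,
\]
and adding it to the first line gives the equation of $u$.
\end{proof}

\subsection{Construction of the weight functions}

We abbreviate $L^r(0,T;H^k(\R^d))$ as $L^r(H^k)$, and similarly for other spaces. By (iii), there is $\eta_0\in C_c^\infty(\R^d)$ which equals $1$ near $\overline\Omega$, and vanishes near the preimage of $\overline\Omega$ under the flow of $U$ from $0$ to $T$.

If $u\in L^2(H^3)$, then $b=U+u\in L^2(W^{1,\infty})$ has a flow $X(t,t',x)$, the position at time $t$ of the particle located at $x$ at time $t'$. By Gronwall's lemma, it differs from the flow of $U$ by at most $C\norm u_{L^2(H^3)}$. We can therefore fix $\tau\in(0,T/2)$ and $\varepsilon\in(0,1)$ such that, whenever $\norm u_{L^2(H^3)}\le\varepsilon$, the function $\eta(t,x)=\eta_0(X(0,t,x))$ satisfies
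\begin{equation}\label{Eta}
\eta=1\ \text{ on }[0,\tau]\times\Omega,\qquad\eta=0\ \text{ on }[T-\tau,T]\times\Omega.
\end{equation}

Next, choose a smooth function $\theta:[0,T)\to[1,\infty)$ with
\begin{equation}\label{Theta}
\theta'(0)<0,\qquad\theta'\le0\text{ on }[0,T-\tau],\qquad\theta'\ge0\text{ on }[\tau,T),\qquad\theta(t)=\frac1{T-t}\text{ near }T.
\end{equation}
In particular $|\theta'|\le C\theta^2$ and $|\theta''|\le C\theta^3$. Let $\psi\in C_c^\infty(\R)$ be non-negative, with $\psi(x_1)=x_1^2/2$ for $x\in B$. For a parameter $s\ge1$ with $s^3\ge4\max\psi$, define
\[
\varphi(t,x)=\theta(t)\big(s^5-s^2\psi(x_1)\big),\qquad\omega(t)=e^{s^5\theta(t)/2}.
\]
These weights satisfy
\begin{equation}\label{Compare}
s^2\theta\le\omega\le\omega^{3/2}\le e^\varphi\le\omega^2.
\end{equation}

\noindent{\bf Notations.} We use the weight $e^\varphi$ for norms of low order and the weight $\omega$ for norms of high order:
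\[
[f]=\norm{e^\varphi f}_{L^2(L^2)},\qquad\norm f_k=\norm{\omega f}_{L^2(H^k)}.
\]
Thus $\norm f_0\le[f]$. We set $E^k=L^2(H^k)\cap H^1(H^{k-2})$, which embeds in $C([0,T];H^{k-1})$, and write $E^k(B')$ for the same space over a ball $B'$. Since $1/\omega$ is $C^1$ on $[0,T]$ and vanishes at $T$,
\begin{equation}\label{Vanish}
\omega y\in E^k\quad\Longrightarrow\quad\norm y_{E^k}\le C_s\norm{\omega y}_{E^k}\ \text{ and }\ y(T)=0.
\end{equation}
Constants $C$ do not depend on $s$, nor on the parameters $M,R,\delta$ of Section \ref{Sec-Proof}. Any such dependence is shown by a subscript.

\section{Two linear controllability problems}\label{Sec-Linear}

\subsection{Controllability of the heat equation}

\begin{theorem}\label{Thm-Heat}
Let $\kappa\in\{\mu,\nu\}$. For every large $s$ there is a linear map $S_\kappa$, defined on the functions $g$ with $[g]<\infty$, such that $S_\kappa g$ is supported in $[0,T]\times B$, vanishes at $t=0$, and satisfies
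\begin{align}
(\partial_t-\kappa\Delta)S_\kappa g&=g\quad\text{in }(0,T)\times\Omega,\notag\\
[S_\kappa g]+[\nabla S_\kappa g]&\le Cs^{-1/2}[g],\label{Heat-Low}\\
\norm{\omega S_\kappa g}_{E^{k+2}}&\le C_s\big([g]+\norm g_k\big),\qquad k=0,1,2.\label{Heat-High}
\end{align}
\end{theorem}

The proof relies on the following Carleman estimate. In this subsection, $\norm\cdot$ is the norm of $L^2((0,T)\times B)$, and $\ell=\varphi+\log\theta$.

\begin{lemma}\label{Lem-Carleman}
For every large $s$ and every $\xi\in C_c^\infty([0,T)\times B)$,
\[
\kappa s^3\norm{e^{-\varphi}\xi}\le\norm{e^{-\ell}(\partial_t+\kappa\Delta)\xi}.
\]
\end{lemma}

\begin{proof}
In $B$ we have $\partial_1\ell=-s^2\theta x_1$ and $\partial_1^2\ell=-s^2\theta$. Set $z=e^{-\ell}\xi$ and $V=\partial_t\ell+\kappa(\partial_1\ell)^2$. Then $e^{-\ell}(\partial_t+\kappa\Delta)\xi=A_1z+A_2z$, where
\[
A_1z=\kappa\Delta z+Vz,\qquad A_2z=\partial_tz+2\kappa\,\partial_1\ell\,\partial_1z+\kappa(\partial_1^2\ell)z.
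\]
Integration by parts gives
\[
2\iint A_1z\,A_2z=\int_B\big(\kappa|\nabla z|^2-Vz^2\big)\Big|_{t=0}+4\kappa^2s^2\iint\theta|\partial_1z|^2-\iint(\partial_tV+2\kappa\,\partial_1\ell\,\partial_1V)z^2.
\]
For large $s$ we have $V|_{t=0}\le s^5\theta'(0)+Cs^4\le0$, so the first two terms are non-negative. Since $x_1>1$ in $B$, we also have, for large $s$,
\[
-(\partial_tV+2\kappa\,\partial_1\ell\,\partial_1V)=4\kappa^2s^6\theta^3x_1^2-4\kappa s^4\theta\theta'x_1^2-\partial_t^2\ell\ge(4\kappa^2s^6-Cs^5)\theta^3\ge\kappa^2s^6\theta^2.
\]
Hence $\norm{A_1z+A_2z}^2\ge\kappa^2s^6\norm{\theta z}^2$, and $\theta z=e^{-\varphi}\xi$.
\end{proof}

We also use the classical interior regularity of the heat equation, in the following form. Let $B'\Subset B''$ be balls and $k\ge0$ an integer. Suppose that $z\in L^2((-\infty,T)\times B'')$ vanishes for $t<0$ and that $(\partial_t-\kappa\Delta)z\in L^2(-\infty,T;H^k(B''))$. Then $z\in E^{k+2}(B')$, $z(0)=0$, and
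\begin{equation}\label{Interior}
\norm z_{E^{k+2}(B')}\le C\big(\norm z_{L^2((0,T)\times B'')}+\norm{(\partial_t-\kappa\Delta)z}_{L^2(0,T;H^k(B''))}\big).
\end{equation}
(Apply the energy estimates in $\R^d$ to successive spatial cut-offs of $z$; each step gains one derivative.)

\begin{proof}[Proof of Theorem \ref{Thm-Heat}]
{\it Construction.} By Lemma \ref{Lem-Carleman}, the linear form
\[
-e^{-\ell}(\partial_t+\kappa\Delta)\xi\longmapsto\iint g\,\xi,\qquad\xi\in C_c^\infty([0,T)\times B),
\]
is well defined on a subspace of $L^2((0,T)\times B)$, with norm at most $[g]/(\kappa s^3)$. It is represented by a unique element of the closure of this subspace, which we write as $e^\ell y$. The function $y$ depends linearly on $g$, and
\begin{equation}\label{Y-L2}
\norm{\theta e^\varphi y}\le Cs^{-3}[g].
\end{equation}
Moreover $-\iint y\,(\partial_t+\kappa\Delta)\xi=\iint g\,\xi$ for all $\xi$ as above. This means that $(\partial_t-\kappa\Delta)y=g$ in $(-\infty,T)\times B$, once $y$ and $g$ are extended by zero for $t<0$. We set $S_\kappa g=\zeta y$.

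\smallskip
\noindent{\it Regularity.} Take balls with $\operatorname{supp}\zeta\subset B'\Subset B''\Subset B$. For $m=m(t)$, we have $(\partial_t-\kappa\Delta)(my)=mg+m'y$. First let $m=\theta^2\omega$, so that $m+|m'|\le C_se^\varphi$ by \eqref{Compare}. Then \eqref{Y-L2} and \eqref{Interior}, with $k=0$ and the pair $B''\Subset B$, give
\[
\norm{\theta^2\omega y}_{L^2(0,T;H^2(B''))}\le C_s[g].
\]
Now let $m=\omega$. As $|\omega'|\le C_s\theta^2\omega$, a second use of \eqref{Interior} gives \eqref{Heat-High}, and $y(0)=0$ in $B'$.

\smallskip
\noindent{\it Estimate of the gradient.} Multiply the equation by $\zeta^2e^{2\varphi}y$ and integrate over $(0,T')\times B$, with $T'<T$. Dropping the non-negative term at $t=T'$, we get
\[
\kappa\iint\zeta^2e^{2\varphi}|\nabla y|^2\le\iint\zeta^2e^{2\varphi}(gy+\partial_t\varphi\,y^2)-2\kappa\iint\zeta e^{2\varphi}y\,\nabla y\cdot(\nabla\zeta+\zeta\nabla\varphi).
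\]
We have $|\partial_t\varphi|+|\nabla\varphi|^2\le Cs^5\theta^2$. Young's inequality and \eqref{Y-L2} thus yield, as $T'\to T$,
\[
\norm{\zeta e^\varphi\nabla y}^2\le C[g]\,\norm{e^\varphi y}+Cs^5\norm{\theta e^\varphi y}^2\le Cs^{-1}[g]^2.
\]
Together with \eqref{Y-L2}, this proves \eqref{Heat-Low}.
\end{proof}

\subsection{Controllability of the transport equation}

Let $b=U+u$ with $\norm u_{L^2(H^3)}\le1$, and consider
\begin{equation}\label{Transport}
(\partial_t+b\cdot\nabla+a)r=f.
\end{equation}
We recall the classical Cauchy theory in $\R^d$, valid for any constant $a$; see \cite[Chapter 3]{BCD}. For $f\in L^1(H^2)$, $t_0\in[0,T]$ and $r(t_0)\in H^2$, there is a unique solution $r\in C([0,T];H^2)$. It is given by integration along the characteristics, and
\begin{equation}\label{Cauchy}
\norm{r(t)}_{H^k}\le C\norm{r(t_0)}_{H^k}+C\Big|\int_{t_0}^t\norm{f(t')}_{H^k}\,dt'\Big|,\qquad k=0,2.
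\end{equation}
This is the usual energy estimate, in which the commutators are bounded through $H^2\subset L^\infty$ and $H^1\subset L^4$.

\begin{theorem}\label{Thm-Transport}
Fix $q_0\in H^2(\R^d)$. To each pair $(u,f)$ with $\norm u_3\le\varepsilon$ and $[f]+\norm f_2<\infty$ one can associate a function $q=K(u,f)$ on $[0,T]\times\R^d$ with the following properties.
\begin{enumerate}
\item Its restriction to $\Omega$ lies in $C([0,T];H^2(\Omega))$, solves \eqref{Transport}, and satisfies $q(0)=q_0$ and $q(T)=0$.
\item One has
\begin{equation}\label{Est-q}
[q]\le C[f]+C_s\norm{q_0}_{H^2},\qquad\norm{\omega q}_{L^\infty(H^2)}\le C\norm f_2+C_s\norm{q_0}_{H^2}.
\end{equation}
\item If such pairs $(u_n,f_n)$ converge to $(u,f)$ in $L^2(H^2)\times L^2(L^2)$, with $\norm{f_n}_2$ bounded, then $K(u_n,f_n)\to K(u,f)$ in $L^\infty(H^1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\it Item 1.} Let $r_+$ and $r_-$ solve \eqref{Transport} in $\R^d$ with $r_+(0)=q_0$ and $r_-(T)=0$. The function $\eta$ in \eqref{Eta} solves $(\partial_t+b\cdot\nabla)\eta=0$, so it is bounded in $C([0,T];H^2)$. Set
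\[
q=\mathbf 1_{\{t\le T-\tau\}}\,\eta\,r_++\mathbf 1_{\{t\ge\tau\}}\,(1-\eta)\,r_-.
\]
By \eqref{Eta}, $q=\eta r_++(1-\eta)r_-$ on $[0,T]\times\Omega$, and item 1 follows.

\smallskip
\noindent{\it Item 2.} As $H^2$ is an algebra embedded in $L^\infty$, it suffices to estimate $r_+$ on $[0,T-\tau]$ and $r_-$ on $[\tau,T)$. The weight $\omega$ is non-increasing on the first interval and non-decreasing on the second. So the second inequality in \eqref{Est-q} follows from \eqref{Cauchy}.

For the first one, let $X(t)$ be a characteristic of $b$. Since $U_1=0$,
\[
\frac d{dt}\varphi(t,X(t))=\theta'\,(s^5-s^2\psi)-s^2\theta\,\psi'\,u_1.
\]
The first term has the sign of $\theta'$. By \eqref{Compare}, the second is bounded by $C\norm{\omega u(t)}_{L^\infty}$, whose integral in time is at most $C$. Therefore
\[
\varphi(t,X(t))\le\varphi(t',X(t'))+C\qquad\text{if }\ 0\le t'\le t\le T-\tau\ \text{ or }\ \tau\le t\le t'<T.
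\]
The Jacobian of the flow is bounded above and below. Integration along the characteristics and Minkowski's inequality thus give
\begin{align*}
\norm{(e^\varphi r_+)(t)}_{L^2}&\le C\norm{e^{\varphi(0)}q_0}_{L^2}+C\int_0^t\norm{e^\varphi f}_{L^2}\,dt'&&\text{for }t\le T-\tau,\\
\norm{(e^\varphi r_-)(t)}_{L^2}&\le C\int_t^T\norm{e^\varphi f}_{L^2}\,dt'&&\text{for }t\ge\tau,
\end{align*}
with $C$ independent of $s$. This proves the first inequality.

\smallskip
\noindent{\it Item 3.} The difference $r_{\pm,n}-r_\pm$ solves \eqref{Transport} with zero data and with source $f_n-f-(u_n-u)\cdot\nabla r_{\pm,n}$, which tends to $0$ in $L^1(L^2)$. So $r_{\pm,n}\to r_\pm$ in $L^\infty(L^2)$, and likewise $\eta_n\to\eta$. All these functions are bounded in $L^\infty(H^2)$. Hence $q_n\to q$ in $L^\infty(L^2)$, and in $L^\infty(H^1)$ by interpolation.
\end{proof}

\section{Proof of Theorem \ref{Thm-Main}}\label{Sec-Proof}

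Assume \eqref{Small} with $\delta$ small. Extend $q_0=\nu\log(1+\rho_0)$ and $u_0$ to $\R^d$, with $\norm{q_0}_{H^2}+\norm{u_0}_{H^2}\le C\delta$. Take a smooth function $\chi(t)$ with $\chi(0)=1$ and $\chi=0$ for $t\ge T/2$, and set
\[
v^0=\chi\,\zeta\,e^{t\Delta}u_0,\qquad g^0=(\partial_t-\mu\Delta)v^0.
\]
Then $\norm{v^0}_{E^3}\le C\delta$. Since the weights are regular on $[0,T/2]$,
\begin{equation}\label{Lift}
[v^0]+[\nabla v^0]+\norm{\omega v^0}_{E^3}+[g^0]+\norm{g^0}_1\le C_s\delta.
\end{equation}

For $M\ge1$ and $R>0$, let $\mathscr C$ be the set of pairs $Y=(v,w)$, supported in $[0,T]\times\overline B$, such that
\begin{equation}\label{Set}
[Y]+[\nabla Y]\le R,\qquad\norm{\omega v}_{E^3}\le M^3R,\qquad\norm{\omega w}_{E^4}\le M^4R.
\end{equation}
Given $Y\in\mathscr C$, define successively
\[
u=v+\nabla w,\qquad q=K(u,\,aw-\mu\div v),\qquad\sigma=(q-w)/\nu,
\]
then $F_1,F_2,G_1,G_2$ by \eqref{Sources}, and finally, with $S_\mu$ acting on each component,
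\begin{equation}\label{Map}
\mathscr F(Y)=\big(v^0+S_\mu(F_1+F_2-g^0),\ S_\nu(G_1+G_2)\big).
\end{equation}
Each parameter has one task. A large $s$ absorbs $F_1,G_1$ in the first bound of \eqref{Set}, a large $M$ absorbs them in the other two, and a small $R$ absorbs $F_2,G_2$.

\subsection{Estimates on the map $\mathscr F$}

\begin{proposition}\label{Prop-Map}
Let $s$ be large and $M\ge1$. Let $\delta\le R$, with $R$ small enough in terms of $s$ and $M$. Then $\mathscr F$ is well defined on $\mathscr C$, and $\widehat Y=(\widehat v,\widehat w)=\mathscr F(Y)$ satisfies
\begin{equation}\label{Est-Map}
\begin{aligned}
{}[\widehat Y]+[\nabla\widehat Y]&\le Cs^{-1/2}R+C_{s,M}(R^2+\delta),\\
\norm{\omega\widehat v}_{E^3}&\le C_sM^2R+C_{s,M}(R^2+\delta),\\
\norm{\omega\widehat w}_{E^4}&\le C_sM^3R+C_{s,M}(R^2+\delta).
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
Interpolation between $\norm Y_0\le R$ and the last two bounds of \eqref{Set} gives
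\begin{equation}\label{Interp}
\norm Y_k\le CM^kR,\qquad0\le k\le3.
\end{equation}

\noindent{\it Estimates on $\sigma$.} For small $R$ we have $\norm u_3\le CM^4R\le\varepsilon$. The function $f=aw-\mu\div v$ satisfies $[f]\le CR$ and $\norm f_2\le CM^3R$. So Theorem \ref{Thm-Transport} applies and gives
\begin{equation}\label{Est-sigma}
[\sigma]\le CR+C_s\delta,\qquad\norm\sigma_2\le C_sM^3R,\qquad\norm\sigma_1\le C_sM^{3/2}R,
\end{equation}
where the third bound is interpolated from the first two. By \eqref{Est-q} and the embedding of $E^k$ in $C([0,T];H^{k-1})$, we also have
\begin{equation}\label{Sup}
\norm{\omega(\sigma,u,\nabla w)}_{L^\infty(H^2)}\le C_{s,M}R.
\end{equation}
For small $R$, therefore, $\norm{\sigma(t)}_{H^2}\le1$, and $\sigma$ takes its values in a fixed compact interval around $0$ on which $P$ is $C^2$. By the chain rule, both $N(\sigma)=e^{-\sigma}-1$ and $N(\sigma)=c-P(\sigma)$ satisfy
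\begin{equation}\label{Comp}
|N(\sigma)|\le C|\sigma|,\qquad\norm{N(\sigma)}_{H^k}\le C\norm\sigma_{H^k},\quad k=1,2.
\end{equation}

\noindent{\it Estimates on $F_1,G_1$.} These are linear combinations of $Y$, $\nabla Y$, $\sigma$ and $e^{-\sigma}-1$, with fixed coefficients that are bounded with all their derivatives. By \eqref{Interp}, \eqref{Est-sigma} and \eqref{Comp},
\begin{equation}\label{Lin}
\begin{gathered}
{}[F_1]+[G_1]\le CR+C_s\delta,\\
\norm{F_1}_1\le C(\norm Y_2+\norm\sigma_1)\le C_sM^2R,\qquad\norm{G_1}_2\le C(\norm Y_3+\norm\sigma_2)\le C_sM^3R.
\end{gathered}
\end{equation}

\noindent{\it Estimates on $F_2,G_2$.} Each term of $F_2$ is the product of one of $\nabla w$, $u$, $N(\sigma)$ with one of $Du$, $Dv$, $Lu$, $\nabla\sigma$. After multiplication by $\omega$, the first factor is bounded by $C_{s,M}R$ in $L^\infty(H^2)$, and the second by $C_{s,M}R$ in $L^2(H^1)$. Both factors of $G_2$ are bounded by \eqref{Sup}. As $d\le3$, the product maps $H^2\times H^k$ continuously to $H^k$ for $k=1,2$. Since $\omega\le e^\varphi\le\omega^2$, we obtain
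\begin{equation}\label{Quad}
[F_2]+[G_2]+\norm{F_2}_1+\norm{G_2}_2\le C\norm{\omega^2F_2}_{L^2(H^1)}+C\norm{\omega^2G_2}_{L^2(H^2)}\le C_{s,M}R^2.
\end{equation}

Inserting \eqref{Lift}, \eqref{Lin} and \eqref{Quad} in Theorem \ref{Thm-Heat}, with $k=1$ for $\widehat v$ and $k=2$ for $\widehat w$, gives \eqref{Est-Map}.
\end{proof}

\subsection{The fixed point argument}

{\it Choice of the parameters.} With the constants of \eqref{Est-Map}, fix $s$ so that $Cs^{-1/2}\le1/2$. Then fix $M\ge\max(1,2C_s)$. Finally, fix $\alpha\in(0,1)$ so small that $2\alpha C_{s,M}\le1/2$ and that Proposition \ref{Prop-Map} applies for all $R\le\alpha$. For any $R\in(0,\alpha]$ and $\delta=\alpha R$, we get $\mathscr F(\mathscr C)\subset\mathscr C$.

\smallskip
\noindent{\it Compactness.} The set $\mathscr C$ is convex and contains $0$. It is bounded in $H^1((0,T)\times B)$ by \eqref{Vanish}, and closed in $L^2(L^2)$ by weak lower semicontinuity of the norms in \eqref{Set}. By Rellich's theorem, it is compact in $L^2(L^2)$.

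\smallskip
\noindent{\it Continuity.} Let $Y_n\to Y$ in $\mathscr C$ for the norm of $L^2(L^2)$. By interpolation, $(v_n,w_n)\to(v,w)$ in $L^2(H^2)\times L^2(H^3)$, so $u_n\to u$ in $L^2(H^2)$. By item 3 of Theorem \ref{Thm-Transport}, $\sigma_n\to\sigma$ in $L^2(H^1)$. Hence every factor in \eqref{Sources} that depends on $n$ converges in $L^2(L^2)$, and the source terms converge as distributions. They are bounded for the Hilbert norm $[\,\cdot\,]$, so they converge weakly for this norm. By \eqref{Heat-Low} and linearity, $\mathscr F(Y_n)\rightharpoonup\mathscr F(Y)$ in $L^2(L^2)$. The convergence is strong because $\mathscr C$ is compact.

\smallskip
\noindent{\it Conclusion.} By Schauder's theorem, $\mathscr F$ has a fixed point $(v,w)\in\mathscr C$. With the associated $q$, it solves \eqref{System} in $(0,T)\times\Omega$. By Lemma \ref{Lem-Algebra},
\[
\rho_\S=e^{(q-w)/\nu},\qquad u_\S=U+v+\nabla w
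\]
solve \eqref{NS}. We have $v\in E^3$, $w\in E^4$ and $q\in C([0,T];H^2(\Omega))$, and $H^2(\Omega)$ is a Banach algebra. This gives \eqref{Reg}. In $\Omega$, the triple $(v,w,q)$ equals $(u_0,0,\nu\log(1+\rho_0))$ at $t=0$. It vanishes at $t=T$, by \eqref{Vanish} and Theorem \ref{Thm-Transport}. Since $U(0)=U(T)=\overline u$ in $\Omega$, we obtain \eqref{Ends}. \qed

\section{Further comments}\label{Sec-Further}

\noindent{\bf Size of the controls.} The proof works for every small $\delta$, with $R=\delta/\alpha$. The controlled trajectory therefore lies within $C\delta$ of $(\overline\rho,U)$ in the space \eqref{Reg}. Suppose that
\begin{equation}\label{Disjoint}
\overline\Omega\cap(\overline\Omega+T\overline u)=\emptyset.
\end{equation}
Then Lemma \ref{Lem-U} holds with $g=0$, so that $U=\overline u$ in $\Omega$. The trajectory then stays within $C\delta$ of the constant state, like the one built in \cite{EGG}. In general the shear flow does not shrink with the data. This is why Theorem \ref{Thm-Main} is compatible with the obstructions known for equations linearized around a constant state, in small time or at zero velocity \cite{Maity}.

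\smallskip
\noindent{\bf The time condition.} Condition \eqref{Disjoint} holds as soon as $T|\overline u|$ exceeds the thickness of $\overline\Omega$, and the cut-off functions of \cite[Section 3.2]{EGG} also require it. The thickness of $\overline\Omega$ can be larger than that of $\Omega$ when lines parallel to $\overline u$ graze the boundary. The shear flow covers such domains with no additional argument.

\end{document}
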